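\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{assump}{Assumption}
\renewcommand{\theassump}{A-\arabic{assump}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathbf i}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\bR}{\mathbf R}
\newcommand{\uS}{\underline S}
\newcommand{\uG}{\underline\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\sL}{\mathsf L}
\newcommand{\sv}{\mathsf v}
\newcommand{\sd}{\mathsf b}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\re}{Re}

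\title[The CLT for non-centered Gram matrices]{The CLT for the mutual information of non-centered Gram random matrices: optimal rate and optimal moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the random variable
\[
\mathcal I_n(\rho)=\frac1N\log\det(\Sigma_n\Sigma_n^*+\rho I_N),\qquad \Sigma_n=A_n+R_nY_n\tilde R_n^*,
\]
where $Y_n$ has independent centered entries, real or complex, with any bounded variance profile, $R_n$ and $\tilde R_n$ are bounded, and $A_n$ is an arbitrary deterministic matrix. Under a fourth moment condition we prove a Berry--Esseen bound with explicit bias and variance, uniformly in $A_n$. With five moments the rate is $n^{-1/2}$, which is optimal even for i.i.d.\ entries. The variance contains a third moment term, which is negligible for separable profiles but not in general.

When the standardized entries are i.i.d.\ and only their variance is assumed finite, we show that $N\mathcal I_n(\rho)$ is tight after centering if and only if the fourth moment is finite. We also give a necessary and sufficient condition for asymptotic normality.
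\end{abstract}

\maketitle
\noindent\textbf{Key words and phrases:} Random matrix, mutual information, Berry--Esseen bound, heavy tails.\\
\textbf{AMS subject classification:} Primary 60B20, Secondary 60F05.

\section{Introduction}

\subsection*{The model, the statistic, and earlier work}
Let $\Sigma_n$ be the $N\times n$ matrix
\begin{equation}\label{model}
\Sigma_n=A_n+R_nY_n\tilde R_n^*,
\end{equation}
where $Y_n$ is $N\times n$ with independent centered entries, and $A_n$, $R_n$, $\tilde R_n$ are deterministic, of sizes $N\times n$, $N\times N$, $n\times n$. For a fixed $\rho>0$, put
\[
L_n=N\mathcal I_n(\rho)=\log\det(\Sigma_n\Sigma_n^*+\rho I_N).
\]
Up to an additive constant, $L_n$ is the mutual information of a multiple antenna channel with line-of-sight component $A_n$. Its distribution function is the outage probability, so the Kolmogorov distance is the natural way to assess a Gaussian approximation.

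Hachem, Kharouf, Najim and Silverstein \cite{HKNS} proved a Central Limit Theorem (CLT) for $L_n-\E L_n$ in the following setting: $R_n$ and $\tilde R_n$ are identities, $Y_n=n^{-1/2}D_n^{1/2}X_n\tilde D_n^{1/2}$ with $D_n,\tilde D_n$ diagonal, the entries of $X_n$ are i.i.d.\ with sixteen moments, $N\asymp n$, and $\sup_n\|A_n\|<\infty$. Their work builds on the first order results of \cite{HLN07} and on the centered case \cite{HLN08}.

Several extensions have appeared since. Zhang and Song \cite{ZS} computed the bias in the same model. Zhang, Song and Letaief \cite{ZSL} allowed a non-separable variance profile, for circular Gaussian entries and bounded $A_n$. CLTs for general linear statistics under four moments are known for sample covariance matrices \cite{LP,NY}, for information-plus-noise matrices \cite{BNY}, and for centered matrices with two non-diagonal correlation factors \cite{LLP,RHYC}.

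Less is known about rates. For analytic statistics of centered sample covariance matrices, Cui, Hu, Bai and Hu \cite{CHBH} obtained the Kolmogorov rate $n^{-1/2+\epsilon}$, assuming ten moments and Gaussian second and fourth moments. Bao and He \cite{BH} obtained near-optimal rates for Wigner matrices. When the fourth moment is infinite and the tails are regularly varying, Benaych-Georges and Maltsev \cite{BGM} found Gaussian fluctuations on a larger scale for Wigner and sample covariance matrices. Determinants with $\rho=0$ beyond the fourth moment are studied in \cite{LSSX}.

\subsection*{Presentation of the results}

\noindent\emph{Deterministic equivalents.} A system of $N+n$ equations defines a matrix $M$, from which we compute a centering $V_n$, a bias $\cB_n$ and a variance $\Theta_n$.

\smallskip
\noindent\emph{The fluctuations.} Theorem \ref{main} states that
\[
\sup_x\left|\PP\left(\frac{L_n-V_n-\cB_n}{\sqrt{\Theta_n}}\le x\right)-\Phi(x)\right|
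\le\frac{C}{\Theta_n^{3/2}}\Big(\frac1{\sqrt n}+\sum_{i,j}\E\min(|Y_{ij}|^4,|Y_{ij}|^6)\Big),
\]
where $\Phi$ is the standard normal distribution function and $C$ does not depend on $A_n$. The variance stays away from zero as soon as $\tr A_nA_n^*=\cO(n)$ and the random part has power of order $n$. This covers a rank one line of sight with $\|A_n\|\asymp\sqrt n$, which a spectral norm assumption excludes. Four moments give the CLT and five give the rate $n^{-1/2}$. Proposition \ref{opt} shows that this rate is optimal in the model of \cite{HKNS}.

\smallskip
\noindent\emph{The bias.} The bias equals $-1/2$ times the excess of $\Theta_n$ over its value for circular Gaussian entries. This relation was observed in \cite{HKNS} for $A_n=0$; we prove it for the whole model \eqref{model}.

\smallskip
\noindent\emph{The moment condition.} Theorem \ref{heavy} covers every law with finite variance. Fluctuations of order one occur exactly when the fourth moment is finite. Asymptotic normality is equivalent to a Lindeberg condition that involves only the law of one entry, and it can fail when all moments of order less than four are finite.

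\smallskip
Throughout, $\rho$ is fixed and the test function is the logarithm. We make no claim about $\rho\to0$ or about general linear statistics.

\smallskip
\noindent\emph{The method.} We reveal the entries of $Y_n$ at random, each with probability $t$. An entry not yet revealed is replaced by its deterministic mean field effect, so that $M$ approximates the resolvent for every $t$. This is a jump version of the random characteristics of von Soosten and Warzel \cite{vSW}. Replacing a random subset of the variables is an idea found in Chatterjee \cite{Cha}, and deducing a rate from a differential equation for the characteristic function goes back to Tikhomirov \cite{Tik}.

\subsection*{Outline of the article}
Section \ref{s2} contains the assumptions and the results, and Section \ref{s3} the tools. Theorem \ref{main} is proved in Sections \ref{s4}, \ref{s5} and \ref{s6}; the last of these also proves Proposition \ref{opt}. Theorem \ref{heavy} is proved in Section \ref{s7}. Three lemmas are proved in the appendices.

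\section{The Central Limit Theorem for $\mathcal I_n(\rho)$}\label{s2}

\subsection{Notations, assumptions and fundamental equations}
We omit the subscript $n$ on matrices. The spectral norm is $\|\cdot\|$, the Euclidean and Hilbert--Schmidt norms are $\|\cdot\|_2$, and $\ii=\sqrt{-1}$. Let $d=N+n$. Label the rows of $Y$ by $i\in\{1,\dots,N\}$, its columns by $j\in\{N+1,\dots,d\}$, and its entries by $e=(i,j)$. Set
\[
s_e=\E|Y_e|^2,\quad\vartheta_e=\E Y_e^2,\quad\varsigma_e=\E\,Y_e|Y_e|^2,\quad\kappa_e=\E|Y_e|^4-2s_e^2-|\vartheta_e|^2 .
\]
Fix $K_0\ge1$. Unless stated otherwise, constants, including those implicit in $\lesssim$, $\asymp$ and $\cO(\cdot)$, depend only on $K_0$ and $\rho$. When the entries are built from a fixed random variable $X$, constants may also depend on its law.

\begin{assump}\label{A1}
The $Y_e$ are independent and centered, and $\E|Y_e|^4\le K_0n^{-2}$. In particular $s_e\le K_0/n$.
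\end{assump}
\begin{assump}\label{A2}
$N\le K_0n$, $\|R\|\le K_0$ and $\|\tilde R\|\le K_0$.
\end{assump}
The next assumption is not needed for the Berry--Esseen bound. It prevents the variance from degenerating.
\begin{assump}\label{A3}
$\tr AA^*\le K_0n$ and $\E\|\Sigma-A\|_2^2\ge n/K_0$.
\end{assump}

Let $\mathcal C$ be the convex cone of $d\times d$ matrices $\left(\begin{smallmatrix}P&B\\-B^*&\tilde P\end{smallmatrix}\right)$ whose diagonal blocks, of sizes $N$ and $n$, are positive semidefinite. Put
\[
\bR=\begin{pmatrix}R&0\\0&\tilde R\end{pmatrix},\qquad
\mathbf A=\begin{pmatrix}0&A\\-A^*&0\end{pmatrix},\qquad
W=\begin{pmatrix}0&Y\\-Y^*&0\end{pmatrix},
\]
and, for $Z\in\mathcal C$,
\begin{gather*}
\cK(Z)=\sqrt\rho\,I+\mathbf A+\bR Z\bR^*,\qquad G(Z)=\bR^*\cK(Z)^{-1}\bR,\\
L(Z)=\log\det\cK(Z)+\tfrac{N-n}2\log\rho .
\end{gather*}
Taking a Schur complement shows that $\det\cK(Z)>0$ and that $L(W)=L_n$.

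Let $S$ and $\uS$ be the $d\times d$ Hermitian matrices with zero diagonal blocks such that $S_{ij}=s_e$ and $\uS_{ij}=\vartheta_e$. The fundamental equations, for a vector $m\in[0,\infty)^d$, are
\begin{equation}\label{fund}
m_p=M_{pp}\quad(1\le p\le d),\qquad\text{where}\quad M=G(D),\quad D=\diag(Sm).
\end{equation}
When $R$ and $\tilde R$ are identities, this is the system of \cite{HLN07}. Write
\[
\Gamma=(|M_{pq}|^2)_{p,q},\qquad\uG=(M_{pq}^2)_{p,q},\qquad\mu_e=m_im_j .
\]

\begin{prop}\label{first}
Assume \ref{A2} and $s_e\le K_0/n$. Then \eqref{fund} has exactly one solution. The matrices $S\Gamma$ and $\uS\,\uG$ have spectral radius less than one, and $\det(I-S\Gamma)$ and $\det(I-\uS\,\uG)$ are positive.
\end{prop}

\subsection{The CLT and its rate}
Define
\begin{align*}
V_n&=L(D)-\sum_es_e\mu_e,\qquad\qquad\Theta_n^0=-\log\det(I-S\Gamma),\\
\Theta_n&=\Theta_n^0-\log\det(I-\uS\,\uG)+4\re\sum_e\varsigma_e\mu_eM_{ji}+\sum_e\kappa_e\mu_e^2,\\
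\cB_n&=-\tfrac12(\Theta_n-\Theta_n^0),\\
\Lambda_n&=\sum_e\E\min(|Y_e|^4,|Y_e|^6),\qquad\qquad\eps_n=n^{-1/2}+\Lambda_n .
\end{align*}

\begin{theo}[The CLT]\label{main}
Assume \ref{A1} and \ref{A2}. There is a constant $C=C(K_0,\rho)$ such that the following hold for every matrix $A$.
\begin{enumerate}
\item[(i)] $0\le\Theta_n\le C$. Under \ref{A3}, also $\Theta_n\ge1/C$.
\item[(ii)] If $\Theta_n>0$, then
\[
\sup_{x\in\mathbb R}\left|\PP\left(\frac{L_n-V_n-\cB_n}{\sqrt{\Theta_n}}\le x\right)-\Phi(x)\right|\le\frac{C\eps_n}{\Theta_n^{3/2}} .
\]
\item[(iii)] $|\E L_n-V_n-\cB_n|\le C\eps_n$ and $|\var L_n-\Theta_n|\le C\eps_n^{1/2}$.
\end{enumerate}
\end{theo}

We speak of the \emph{i.i.d.\ case} when $Y_e=\sqrt{s_e}\,X_e$, with $s_e\le K_0/n$ and with the $X_e$ independent copies of a fixed variable $X$ such that $\E X=0$ and $\E|X|^2=1$. Then $\Lambda_n\lesssim\E[|X|^4\min(1,|X|^2/n)]$, which gives the following.

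\begin{coro}\label{cor}
In the i.i.d.\ case, assume \ref{A2} and \ref{A3}. The Kolmogorov distance in Theorem \ref{main}(ii) tends to zero if $\E|X|^4<\infty$. It is $\cO(n^{-\alpha/2})$ if $\E|X|^{4+\alpha}<\infty$ with $0<\alpha\le1$.
\end{coro}

\begin{prop}[Optimality of the rate]\label{opt}
Let $N=n$, $A=R=\tilde R=I$ and $s_e=1/n$, in the i.i.d.\ case with $X$ real and bounded and $\E X^3\ne0$. For large $n$, the Kolmogorov distance between the law of $L_n$ and any Gaussian law is $\gtrsim n^{-1/2}$.
\end{prop}

As in \cite{BH}, the obstruction comes from the skewness of the diagonal entries.

\begin{rem}[The separable case]
The model of \cite{HKNS} satisfies \ref{A1}--\ref{A3}. In the notation of that paper, the diagonal blocks of $M$ are $\sqrt\rho\,T$ and $\sqrt\rho\,\tilde T$. The matrices $S$ and $\uS$ have rank at most two, and our two determinants are the quantities $\Delta_n$ and $\underline\Delta_n$ defined there. The third moment term is $n^{-3/2}$ times a bilinear form in $M$ with vectors of norm $\cO(\sqrt n)$, so it is $\cO(n^{-1/2})$. Hence Corollary \ref{cor} contains the CLT of \cite{HKNS}.
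\end{rem}

\begin{rem}[The third moment term]
This term cannot be omitted in general. Let $N=n=4^k$, $R=\tilde R=I$, and $A=n^{-1/2}(\mathbf 1\mathbf 1^T-2I_4)^{\otimes k}$, an orthogonal matrix with entries $\pm n^{-1/2}$. Consider the i.i.d.\ case with $X$ real, $s_e=1/n$ where $A_e>0$, and $s_e=0$ elsewhere. All the row sums of $S$ are equal, so $m$ is a constant vector and $M_{ji}=c_nA_{ij}$, where $m_p$ and $c_n$ have positive limits. The term $4\sum_e\varsigma_e\mu_eM_{ji}$ then converges to a positive multiple of $\E X^3$.
\end{rem}

\subsection{Entries with finite variance only}
In the i.i.d.\ case, put
\[
\ell_n=\log\left(1+|X|^2/n\right),\qquad w_n=n^2\,\E\ell_n^2 .
\]
By monotone convergence, $w_n$ increases to $\E|X|^4\in[1,\infty]$.

\begin{theo}\label{heavy}
In the i.i.d.\ case, assume \ref{A2} and \ref{A3}, and assume that the columns of $R$ and $\tilde R$ have norm at least $1/K_0$.
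\begin{enumerate}
\item[(i)] There are constants $x_n$ such that $L_n-x_n$ is tight if and only if $\E|X|^4<\infty$.
\item[(ii)] If $\E|X|^4=\infty$, then $\var L_n\asymp w_n$ for large $n$, and
\[
\var\Big(L_n-\sum_e\log(1+\mu_e|Y_e|^2)\Big)=o(w_n).
\]
\item[(iii)] $(L_n-\E L_n)/\sqrt{\var L_n}$ converges in distribution to $\mathcal N(0,1)$ if and only if
\begin{equation}\label{lind}
\E\left[\ell_n^2\,;\ \ell_n>\epsilon\sqrt{w_n}\right]=o(\E\ell_n^2)\qquad\text{for every }\epsilon>0 .
\end{equation}
\end{enumerate}
\end{theo}

\begin{rem}
Condition \eqref{lind} holds if $\E|X|^4<\infty$, by dominated convergence. It also holds if $\E|X|^4=\infty$ and the tail of $|X|$ is regularly varying. In that case $\PP(\ell_n>x)\lesssim e^{-cx}\PP(|X|^2>n)\lesssim e^{-cx}\E\ell_n^2$ for some $c>0$, all $x\ge1$ and large $n$, while $w_n\to\infty$.

The condition can fail although $\E|X|^p<\infty$ for every $p<4$. Take a large integer $h_2$, and put $h_{k+1}=\lceil e^{h_k}\rceil$ and $n_k=h_k^k$. Let $X$ be symmetric, with $\PP(|X|^2=n_kh_k)=n_k^{-2}$ for $k\ge2$, and with one further value of $|X|$ chosen so that $\E|X|^2=1$. For $n=n_k$ we have $w_n\asymp\log^2h_k$. The $k$th atom alone, on which $\ell_n=\log(1+h_k)$, contributes $\log^2(1+h_k)$ to $w_n$. So \eqref{lind} fails.
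\end{rem}

\section{Notations and classical results}\label{s3}

\subsection{Further notations}
For $e=(i,j)$, let $\iota_e$ be the $d\times2$ matrix whose columns are the $i$th and $j$th basis vectors. For a $d\times d$ matrix $H$, let $H_e=\iota_e^*H\iota_e$. For a $2\times2$ matrix $h$, write $|h|$ for its norm and $|h|_o=|h_{12}|+|h_{21}|$. Then
\begin{equation}\label{blocks}
\sum_e|H_e|_o^2\lesssim\|H\|_2^2,\qquad\sum_e|H_e|^2\lesssim n\|H\|_2^2 .
\end{equation}
The entrywise product is $\circ$, and $\diag H$ is the vector of diagonal entries of $H$. Put
\[
g_0=K_0^2/\sqrt\rho,\qquad r=1/(100(1+g_0)).
\]
The symbol $n_0$ denotes a sufficiently large constant.

\subsection{Basic identities}
Let $J=\diag(I_N,-I_n)$ and $\re H=(H+H^*)/2$. For $Z\in\mathcal C$ we have $\cK^*=J\cK J$, $\re\cK\ge\sqrt\rho\,I$ and $\re\cK^{-1}=(\cK^{-1})^*(\re\cK)\cK^{-1}$. Since $\bR\bR^*\le K_0^2I$, the matrix $G=G(Z)$ satisfies
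\begin{equation}\label{ward}
\|G\|\le g_0,\qquad G^*=JGJ,\qquad\re G\ge G^*(g_0^{-1}I+\re Z)G .
\end{equation}
In particular $|G_{pq}|=|G_{qp}|$, $G_{pp}\in[0,g_0]$, and $\uG$ is Hermitian. Each block $G_e$ belongs to the convex set
\[
\mathcal G=\left\{g=\begin{pmatrix}a&-\bar c\\c&b\end{pmatrix}:\ a,b\in\mathbb R,\ c\in\mathbb C,\ |g|\le g_0\right\}.
\]
For $Z'\in\mathcal C$ and $G'=G(Z')$,
\begin{equation}\label{res}
\begin{gathered}
G'-G=-G(Z'-Z)G'=-G'(Z'-Z)G,\\
e^{L(Z')-L(Z)}=\det(I+G(Z'-Z)).
\end{gathered}
\end{equation}
Integrating along a segment shows that $L$ is $g_0$-Lipschitz for the trace norm. If $Z'=Z+\iota_ez\iota_e^*$, $g=G_e$ and $\tau=z(I+gz)^{-1}$, then \eqref{res} gives
\begin{equation}\label{rank2}
\begin{gathered}
G'=G-G\iota_e\tau\iota_e^*G,\qquad z\iota_e^*G'=\tau\iota_e^*G,\\
\iota_e^*G=(I+gz)\iota_e^*G',\qquad G\iota_e=G'\iota_e(I+zg).
\end{gathered}
\end{equation}

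\subsection{Two estimates}
The next two lemmas, and Proposition \ref{first}, are proved in Appendix \ref{appA}. For $x\in[0,g_0]^d$, write $G_x=G(\diag(Sx))$.

\begin{lemma}[Stability]\label{stab}
Assume \ref{A2} and $s_e\le K_0/n$. There are constants $\alpha_0>0$ and $\theta<1$ with the following property. Let $m$ solve \eqref{fund}, and let $t\in[0,1]$ and $x\in[0,g_0]^d$ satisfy $t\diag G_x\le x+\alpha_0\mathbf 1$. Put $Q_{pq}=\sqrt t\,|M_{pq}|\,|(G_x)_{pq}|$. Then $(QS)^k$ and $(SQ)^k$ have norm $\cO(\theta^k)$ as operators on $\ell^\infty$ and on $\ell^2$. In particular this holds for $Q=\Gamma$.
\end{lemma}

\begin{lemma}[Truncation preserving two moments]\label{trunc}
Assume \ref{A1} and $n\ge n_0$. There are independent pairs $(Y_e,Y_e^\flat)$ such that $Y_e^\flat$ is centered, $|Y_e^\flat|\le2r$, $\E|Y_e^\flat|^2=s_e$, $\E(Y_e^\flat)^2=\vartheta_e$, and
\[
\E\left[1+|Y_e|^4+|Y_e^\flat|^4\,;\ Y_e\ne Y_e^\flat\right]\lesssim\E\min(|Y_e|^4,|Y_e|^6).
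\]
\end{lemma}

\subsection{Classical results}
Let $F$ be a complex function of independent variables $\omega_f$. Let $F^{[f]}$ be its value when $\omega_f$ is replaced by an independent copy $\omega'_f$, and let $F_f$ be any function of the variables other than $\omega_f$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that
\begin{equation}\label{es0}
\var F\le\tfrac12\sum_f\E|F^{[f]}-F|^2\le\sum_f\E|F-F_f|^2 .
\end{equation}
If $y_f$ is a real function of $\omega_f$ and $y'_f$ is the same function of $\omega'_f$, symmetry gives
\begin{equation}\label{es}
\var F\le\sum_f\E\left[|F^{[f]}-F|^2\,;\ y_f\le y'_f\right].
\end{equation}
We also use Esseen's inequality \cite[XVI.3]{Fel}. For every $T>0$, the Kolmogorov distance between a law with characteristic function $F$ and $\mathcal N(x,v)$ is at most an absolute constant times
\begin{equation}\label{esseen}
\int_{-T}^T\left|F(\lambda)-e^{\ii\lambda x-\lambda^2v/2}\right|\frac{d\lambda}{|\lambda|}+\frac1{T\sqrt v}.
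\end{equation}

\section{Proof of Theorem \ref{main} (part I)}\label{s4}
\begin{center}\emph{The interpolation and its resolvent}\end{center}

In Sections \ref{s4} and \ref{s5} we assume \ref{A2}, $n\ge n_0$, and
\begin{equation}\label{standing}
s_e\le K_0/n,\qquad\E|Y_e|^4\lesssim n^{-2},\qquad|Y_e|\le2r .
\end{equation}
All estimates are uniform in $t\in[0,1]$.

\subsection{Revealing the entries}
Let $\beta_e$ be independent Bernoulli variables with parameter $t$, independent of $Y$. Put
\[
\sigma_e=s_e\begin{pmatrix}m_j&0\\0&m_i\end{pmatrix},\qquad
\mathsf w_e=\begin{pmatrix}0&Y_e\\-\bar Y_e&0\end{pmatrix},\qquad z_e=\beta_e(\mathsf w_e-\sigma_e).
\]
Since $D=\sum_e\iota_e\sigma_e\iota_e^*$, the matrix $Z_t=D+\sum_e\iota_ez_e\iota_e^*$ belongs to $\mathcal C$, with $Z_0=D$ and $Z_1=W$.

Write $G=G(Z_t)$ and $u=\diag G-m$. Let $G^e$ be the same matrix computed with $\beta_e=0$. It is independent of $(Y_e,\beta_e)$, and $\E_e$ denotes integration over this pair. Let $g^e=(G^e)_e$ have coordinates $(a_e,b_e,c_e)$ in $\mathcal G$, and set
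\[
y_e=|Y_e|+n^{-1/2},\qquad\gamma_e=|c_e|+n^{-1/2},\qquad\delta_e=|a_e-m_i|+|b_e-m_j| .
\]
These three quantities are bounded, and $\E y_e^p\lesssim n^{-p/2}$ for $p\le4$. We drop the index $e$ in computations that concern a single entry.

For $g\in\mathcal G$,
\begin{equation}\label{det}
\begin{aligned}
\cD&:=\det(I+g(\mathsf w-\sigma))\\
&=1+2\re(cY)-s(am_j+bm_i)+(ab+|c|^2)(|Y|^2+s^2\mu).
\end{aligned}
\end{equation}
By the choice of $r$, $\cD\in[1/2,3/2]$. Also $\cD-1=\cO(|c|y+y^2)$.

Let $\tau_e=z_e(I+g^ez_e)^{-1}$. When $\beta=1$, we have $\tau=(z+\det z\cdot\operatorname{adj}g)/\cD$, where $\det z=|Y|^2+s^2\mu$. Therefore $\tau=\beta\mathsf w+\cO(y^2)$, and
\begin{equation}\label{tau}
\bar\tau_e:=\E_e\tau_e=ts\begin{pmatrix}b-m_j&0\\0&a-m_i\end{pmatrix}
+\begin{pmatrix}\cO(\gamma n^{-3/2})&\cO(\gamma/n)\\\cO(\gamma/n)&\cO(\gamma n^{-3/2})\end{pmatrix}.
\end{equation}
Since $G_e=g-g\tau g$, it follows that
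\begin{equation}\label{cav}
\begin{gathered}
|G_{ii}-a|+|G_{jj}-b|\lesssim|c|y+y^2,\qquad\E_eG_e=g+\cO(1/n),\\
G_{ji}-c=\beta(ab\bar Y-c^2Y)+\cO(y^2).
\end{gathered}
\end{equation}
In particular $\sum_e\E\gamma_e^2\lesssim n$. Finally, \eqref{res} and \eqref{rank2} give
\begin{equation}\label{expand}
G-M=-\sum_eM\iota_e\tau_e\iota_e^*G^e .
\end{equation}

\subsection{Linear functionals of the resolvent}
Resample $(Y_f,\beta_f)$, and apply \eqref{rank2} starting from $G$. On the event $\{y_f\le y'_f\}$,
\begin{equation}\label{resample}
G^{[f]}-G=-G\iota_f\tau'\iota_f^*G,\qquad|\tau'|\lesssim y'_f,\qquad|\tau'_{11}|+|\tau'_{22}|\lesssim y_f'^2 .
\end{equation}
The point of this restriction is that $y'_f$ is independent of the original variables. For any matrix $U$, the quantity $|\tr U(G^{[f]}-G)|$ is $\lesssim y'_f|(GUG)_f|_o+y_f'^2|(GUG)_f|$. If $U$ depends only on the original variables, \eqref{blocks} yields
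\begin{equation}\label{lin}
\sum_f\E\left[|\tr U(G^{[f]}-G)|^2\,;\ y_f\le y'_f\right]\lesssim n^{-1}\E\|U\|_2^2 .
\end{equation}
By \eqref{es}, $\var\tr UG\lesssim\|U\|_2^2/n$ for deterministic $U$.

\begin{lemma}\label{mean}
We have $\|\E G-M\|_2\lesssim n^{-1/2}$. Consequently $\E|\tr U(G-M)|^2\lesssim\|U\|_2^2/n$ for deterministic $U$, and
\begin{equation}\label{sums}
\E\|u\|_2^2\lesssim1,\qquad\E\|Su\|_2^2\lesssim1/n,\qquad\sum_e\E(\delta_e^2+\gamma_e^2)\lesssim n .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: an approximate equation.} Let $U$ be deterministic, $H=GUM$ and $H^e=(G^eUM)_e$. By \eqref{expand},
\[
\E\tr U(G-M)=-\sum_e\E\tr(\bar\tau_eH^e).
\]
By \eqref{rank2}, $H^e=(I+g^ez_e)H_e$, so $\sum_e\E|H^e|^2\lesssim n\|U\|_2^2$.

The event $\{|Y_e|^2\le2K_0/n\}$ has probability at least $1/2$ and is independent of $H^e$. On this event, $|H^e|_o\lesssim|H_e|_o+n^{-1/2}|H_e|$. Hence $\sum_e\E|H^e|_o^2\lesssim\|U\|_2^2$. By Cauchy--Schwarz, the second matrix in \eqref{tau} contributes $\cO(n^{-1/2}\|U\|_2)$ to the sum.

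For the first matrix, use $H_e=(I-g\tau)H^e$ and $G_e=g-g\tau g$, together with $|\bar\tau|+\E_e|\tau|^2\lesssim1/n$. We get
\[
\E_e[u_jH_{ii}]=(b-m_j)H^e_{11}+\cO(|H^e|/n),
\]
and similarly with $i$ and $j$ exchanged. These errors contribute $\cO(n^{-2}\sum_e\E|H^e|)=\cO(n^{-1/2}\|U\|_2)$. Since $U$ is arbitrary,
\[
\left\|\E\left[G-M+tM\diag(Su)G\right]\right\|_2\lesssim n^{-1/2}.
\]
Each coordinate of $Su$ has variance $\cO(n^{-2})$, so $u$ may be replaced here by its mean. With $v=t\diag(S\E u)$, this reads $(I+Mv)\E G=M+\cO(n^{-1/2})$ in Hilbert--Schmidt norm.

\emph{Step 2: stability.} Let $x=m+t\E u=(1-t)m+t\diag\E G$, which lies in $[0,g_0]^d$. Then $G_x=G(D+v)$. By \eqref{res}, $(I+Mv)^{-1}=I-G_xv$ and $(I-G_xv)M=G_x$. Hence $\|\E G-G_x\|_2\lesssim n^{-1/2}$.

In particular $t\diag G_x\le x+\alpha_0\mathbf 1$ for $n\ge n_0$, so Lemma \ref{stab} applies. From $G_x-M=-MvG_x$ we obtain the entrywise inequality $|\E u|\le QS|\E u|+\zeta$, with $\|\zeta\|_2\lesssim n^{-1/2}$. Iteration gives $\|\E u\|_2\lesssim n^{-1/2}$, and then $\|G_x-M\|_2\lesssim\|v\|_2\lesssim n^{-1/2}$.

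This proves the first assertion. The others follow from it, from the variance bound, and from \eqref{cav}.
\end{proof}

\subsection{Quadratic functionals of the resolvent}
Put
\[
\varphi(t)=\tr S\Gamma(I-tS\Gamma)^{-1},\qquad\underline\varphi(t)=\tr\uS\,\uG(I-t\uS\,\uG)^{-1}.
\]

\begin{lemma}\label{quad}
We have
\[
2\sum_es_e\E|G_{ji}|^2=\varphi(t)+\cO(n^{-1/2}),\qquad2\re\sum_e\vartheta_e\E G_{ji}^2=\underline\varphi(t)+\cO(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
In the first case, let a hat denote entrywise conjugation and put $S^\sharp=S$. In the second case, let a hat do nothing and put $S^\sharp=\uS$. With $\Pi=\E\,G\circ\hat G$, the quantity to be computed is $\tr S^\sharp\Pi$. Write $\Pi_0=M\circ\hat M$ and $\langle\Omega,H\rangle=\sum_{p,q}\Omega_{pq}H_{pq}$. We claim that for deterministic $\Omega$ with entries $\cO(1/n)$,
\begin{equation}\label{Pi}
\langle\Omega,\Pi-\Pi_0-t\Pi_0S^\sharp\Pi\rangle=\cO(n^{-1/2}).
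\end{equation}
By Lemma \ref{stab} and the bounds $|S^\sharp_{pq}|\le S_{pq}$ and $|(\Pi_0)_{pq}|=\Gamma_{pq}$, the entries of $S^\sharp(I-t\Pi_0S^\sharp)^{-1}=(I-tS^\sharp\Pi_0)^{-1}S^\sharp$ are $\cO(1/n)$. Taking for $\Omega$ the transpose of this matrix proves the lemma.

We now prove \eqref{Pi}. Lemma \ref{mean} gives $\langle\Omega,M\circ\E\hat G-\Pi_0\rangle=\cO(1/n)$. By \eqref{expand} and \eqref{rank2}, $\E\langle\Omega,(G-M)\circ\hat G\rangle=I_1+I_2$, where
\begin{align*}
I_1&=-\sum_e\E\tr\big(\bar\tau_e(G^eU^eM)_e\big),\qquad U^e=(\Omega\circ\hat G^e)^T,\\
I_2&=\sum_e\E\big\langle\Omega,(M\iota_e\tau_e\iota_e^*G^e)\circ(\hat G^e\iota_e\hat\tau_e\iota_e^*\hat G^e)\big\rangle .
\end{align*}

Let $U=(\Omega\circ\hat G)^T$. Then $\|U\|_2^2\lesssim1/n$ and $\|U^e-U\|_2\lesssim y_e/n$. Hence $|(G^eU^eM)_e|\lesssim|(GUM)_e|+y_e/n$, and $\sum_e\E|(G^eU^eM)_e|^2\lesssim1$. By \eqref{tau} and \eqref{sums}, $\sum_e\E|\bar\tau_e|^2\lesssim1/n$. Thus $I_1=\cO(n^{-1/2})$.

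In $I_2$ we use the bound $|\langle\Omega,H\circ H'\rangle|\lesssim\|H\|_2\|H'\|_2/n$, for matrices of rank at most two. Replace $\tau_e$ by $\beta_e\mathsf w_e$, integrate over $(Y_e,\beta_e)$, and then replace $G^e$ by $G$. The total cost is $\cO(n^{-1}\sum_en^{-3/2})=\cO(n^{-1/2})$. The result is
\[
t\,\E\big\langle\Omega,(M\circ\hat G)S^\sharp(G\circ\hat G)\big\rangle
+t\,\E\sum_{p,k}M_{pk}\sum_{l,q}\big(S^\times_{kl}\hat G_{pl}\big)G_{lq}\big(\Omega_{pq}\hat G_{kq}\big),
\]
where $S^\times_{kl}=\E W_{kl}\hat W_{lk}=\cO(1/n)$.

In the second term, the inner sum is a bilinear form in $G$ with two vectors of norm $\cO(1/n)$. Since $\sum_{p,k}|M_{pk}|\lesssim n^{3/2}$, that term is $\cO(n^{-1/2})$. In the first term, replacing $M\circ\hat G$ by $\Pi_0$ creates the error
\[
t\,\E\sum_{p,l}\Big[\sum_kM_{pk}(\hat G-\hat M)_{pk}S^\sharp_{kl}\Big]\Big[\sum_q(G\circ\hat G)_{lq}\Omega_{pq}\Big].
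\]
The first bracket has $L^2$ norm $\cO(n^{-3/2})$ by Lemma \ref{mean}, and the second is $\cO(1/n)$ surely. So the error is $\cO(n^{-1/2})$, and \eqref{Pi} follows.
\end{proof}

\section{Proof of Theorem \ref{main} (part II)}\label{s5}
\begin{center}\emph{A differential equation for the characteristic function}\end{center}

\subsection{The equation}
Let
\[
\sL_t=L(Z_t)-L(D)+\sum_e\beta_es_e\mu_e,
\]
so that $\sL_0=0$ and $\sL_1=L_n-V_n$. By \eqref{res}, switching $\beta_e$ from $0$ to $1$ adds $\Delta_e=\Delta_e(g^e)$ to $\sL_t$, where
\[
\Delta_e(g)=\log\cD+s_e\mu_e
\]
and $\cD$ is given by \eqref{det}. Expanding the logarithm, and using $ab-am_j-bm_i=(a-m_i)(b-m_j)-\mu$, gives
\begin{equation}\label{Delta}
\begin{gathered}
\Delta=2\re(cY)+\mu(|Y|^2-s)+\cO\big((\delta+|c|^2)y^2+y^4\big),\\
|\Delta|\lesssim|c|y+y^2,\qquad|\E_e\Delta|\lesssim(\delta^2+\gamma^2)/n,\qquad\E_e\Delta^2\lesssim\gamma^2/n .
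\end{gathered}
\end{equation}

For real $\lambda$, put $\varpi=(|\lambda|+\lambda^2)/n$ and $h_e(g)=\E_ee^{\ii\lambda\Delta_e(g)}-1$. Then
\begin{equation}\label{hb}
|h_e|\lesssim|\lambda|\delta^2/n+\varpi\gamma^2 .
\end{equation}
Choose a constant $c_1>0$ such that $|h_e|\le1/2$ on $\mathcal G$ whenever $|\lambda|\le c_1\sqrt n$, and restrict $\lambda$ to this range. Define
\[
k_e=\frac{h_e}{1+th_e},\qquad\Xi=\sum_ek_e(g^e),\qquad\chi=e^{\ii\lambda\sL_t},\qquad F(t)=\E\chi .
\]
Let $\chi^e$ be the value of $\chi$ when $\beta_e=0$. Differentiating in the Bernoulli parameter gives $F'(t)=\sum_e\E[\chi^eh_e(g^e)]$. Since $\E_e\chi=\chi^e(1+th_e(g^e))$, we arrive at the exact identity
\begin{equation}\label{ode}
F'(t)=\E[\chi\,\Xi].
\end{equation}
The following lemma, proved in Appendix \ref{appB}, allows us to replace $\Xi$ by its mean.

\begin{lemma}\label{conc}
We have $\var\Xi\lesssim\varpi^2$.
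\end{lemma}

\subsection{Identification of the bias and the variance}
Put $\sd_n(t)=\sum_e\E\Delta_e$ and $\sv_n(t)=\sum_e\E\Delta_e^2$. Define
\begin{align*}
\sv(t)&=\varphi(t)+\underline\varphi(t)+4\re\sum_e\varsigma_e\mu_eM_{ji}
+\sum_e\big(\E|Y_e|^4-s_e^2-2t(s_e^2+|\vartheta_e|^2)\big)\mu_e^2,\\
\sd(t)&=\tfrac12\Big(\varphi(t)+(1-2t)\sum_es_e^2\mu_e^2-\sv(t)\Big).
\end{align*}
Then $\int_0^1\sv=\Theta_n$ and $\int_0^1\sd=\cB_n$.

\begin{lemma}\label{ident}
We have $|\sv_n(t)-\sv(t)|+|\sd_n(t)-\sd(t)|\lesssim\eps_n$, and
\begin{equation}\label{psi}
\E\Xi=\ii\lambda\sd_n(t)-\tfrac12\lambda^2\sv_n(t)+\cO\big(\eps_n(\lambda^2+|\lambda|^3)\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to
\[
\cO\big(n^{-2}(\delta+\gamma)+n^{-3/2}(\delta^2+\gamma^2)+\E y^6\big).
\]
By \eqref{sums} and \eqref{standing}, the expectations of such errors add up over $e$ to $\cO(\eps_n)$. By \eqref{Delta}, $\E_e|\Delta|^3\approx0$, and
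\[
\E_e\Delta^2\approx2s|c|^2+2\re(\vartheta c^2)+4\mu\re(\varsigma c)+\mu^2(\E|Y|^4-s^2).
\]
By \eqref{cav},
\begin{equation}\label{corr}
s|c|^2\approx s\,\E_e|G_{ji}|^2-ts^2\mu^2,\quad\ 
\vartheta c^2\approx\vartheta\,\E_eG_{ji}^2-t|\vartheta|^2\mu^2,\quad\ 
\varsigma c\approx\varsigma\,\E_eG_{ji}.
\end{equation}
Moreover $\sum_e|\varsigma_e|\,|\E G_{ji}-M_{ji}|\lesssim n^{-1/2}\|\E G-M\|_2$. Lemmas \ref{mean} and \ref{quad} now give the estimate on $\sv_n$.

For $\sd_n$, we use the fact that $\E_ee^\Delta=e^{s\mu}\E_e\cD$ is given exactly by \eqref{det}. Thus
\[
\E_e\Delta+\tfrac12\E_e\Delta^2\approx\E_ee^\Delta-1\approx s(a-m_i)(b-m_j)+s|c|^2+\tfrac12s^2\mu^2 .
\]
By \eqref{cav}, $s(a-m_i)(b-m_j)\approx s\,\E_e[u_iu_j]$. By \eqref{sums},
\[
\Big|\sum_es_e\E[u_iu_j]\Big|\le\E\big[\|u\|_2\|Su\|_2\big]\lesssim n^{-1/2}.
\]
Together with \eqref{corr} and Lemma \ref{quad}, this gives the estimate on $\sd_n$.

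Finally, \eqref{hb} and \eqref{sums} imply
\begin{equation}\label{kh}
\sum_e\E|k_e(g^e)-h_e(g^e)|\lesssim\sum_e\E|h_e(g^e)|^2\lesssim(\lambda^2+\lambda^4)/n .
\end{equation}
Since $|\lambda|\lesssim\sqrt n$, a second order expansion of $e^{\ii\lambda\Delta_e}$ proves \eqref{psi}.
\end{proof}

\section{Proof of Theorem \ref{main} (part III)}\label{s6}

\subsection{Estimates on $\Theta_n$}\label{s61}
This subsection does not use the bound $|Y_e|\le2r$. By Lemma \ref{stab}, the entries of $(S\Gamma)^{k-1}S$ are $\cO(\theta^k/n)$. Also $\sum_{p,q}\Gamma_{pq}\lesssim n$. Hence
\[
|\tr(\uS\,\uG)^k|\le\tr(S\Gamma)^k\lesssim\theta^k .
\]
The remaining terms of $\Theta_n$ are bounded because $\sum_e|M_{ji}|\lesssim n^{3/2}$. So $\Theta_n$ and $\cB_n$ are $\cO(1)$.

Write $\sv(t)=\sum_{k\ge1}v_kt^{k-1}$. We claim that every $v_k$ is nonnegative. First,
\[
v_1=\sum_e\E\big(2\re(M_{ji}Y_e)+\mu_e(|Y_e|^2-s_e)\big)^2\ge0 .
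\]
For $k\ge2$, expand $\tr(S\Gamma)^k+\tr(\uS\,\uG)^k$ as a sum over indices. Each term of the first trace is nonnegative and dominates the modulus of the corresponding term of the second. Discarding terms therefore decreases the real part of the sum, and $v_k\ge0$ for $k\ge3$.

Let $\mathbf m=\diag(m)$, and keep only the terms in which all the entries of $\Gamma$ and $\uG$ are diagonal. They add up to $\tr(\mathbf mS\mathbf m)^k+\tr(\mathbf m\uS\mathbf m)^k$. For $k=2$ this equals $2\sum_e(s_e^2+|\vartheta_e|^2)\mu_e^2$, so $v_2\ge0$. For $k=4$, since $\uS$ is Hermitian, it is at least $\|\mathbf mS\mathbf m\|^4$.

Thus $\sv$ is nonnegative and nondecreasing, and
\begin{equation}\label{damp}
\int_t^1\sv\ge(1-t)\Theta_n,\qquad\Theta_n\ge\frac{v_4}4\ge\frac14\Big(\frac2d\sum_es_e\mu_e\Big)^4 .
\end{equation}

Let $\mathbf r_p$ be the $p$th column of $\bR$, and let $\cK=\cK(D)$. We have $m_p\ge\sqrt\rho\,\|\cK^{-1}\mathbf r_p\|_2^2$ and $\|\mathbf r_p\|_2^2\le\|\cK^*\mathbf r_p\|_2\|\cK^{-1}\mathbf r_p\|_2$. Therefore
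\begin{equation}\label{mlow}
m_p\gtrsim\frac{\|\mathbf r_p\|_2^4}{1+\|\mathbf A^*\mathbf r_p\|_2^2},\qquad\sum_p\|\mathbf A^*\mathbf r_p\|_2^2\lesssim\tr AA^* .
\end{equation}
Under \ref{A3}, $\sum_es_e\|\mathbf r_i\|_2^2\|\mathbf r_j\|_2^2\ge n/K_0$. The entries $e$ with an endpoint $p$ such that $\|\mathbf r_p\|_2^2<\epsilon$ or $\|\mathbf A^*\mathbf r_p\|_2^2>1/\epsilon$ contribute $\cO(\epsilon n)$ to this sum. Taking for $\epsilon$ a small constant, we obtain
\begin{equation}\label{nondeg}
\sum_es_e\mu_e\gtrsim n .
\end{equation}
With \eqref{damp}, this proves (i).

\subsection{Solving the equation}\label{s62}
Assume \eqref{standing} and $n\ge n_0$. Let $\Psi(t)$ be the integral of $\E\Xi$ over $[t,1]$. By \eqref{ode} and Lemma \ref{conc}, $F'=(\E\Xi)F+\cO(\varpi)$. Hence
\begin{equation}\label{duhamel}
\big|F(1)-e^{\Psi(0)}\big|\lesssim\varpi\int_0^1e^{\re\Psi(t)}\,dt .
\end{equation}

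Since $\Theta_n\lesssim1$, assertion (ii) is trivial unless $\eps_n/\Theta_n$ is smaller than any prescribed constant. Let $T=c_2\Theta_n/\eps_n$, where $c_2$ is small enough, in particular so that $T\le c_1\sqrt n$. For $|\lambda|\le T$, Lemma \ref{ident} and \eqref{damp} give
\[
\re\Psi(t)\le-(1-t)\lambda^2\Theta_n/4,\qquad
\big|\Psi(0)-\ii\lambda\cB_n+\lambda^2\Theta_n/2\big|\lesssim\eps_n(|\lambda|+|\lambda|^3).
\]
As $\varpi\lesssim|\lambda|n^{-1/2}$, it follows that
\[
\big|F(1)-e^{\ii\lambda\cB_n-\lambda^2\Theta_n/2}\big|
\lesssim\frac{|\lambda|}{\sqrt n}\min\Big(1,\frac1{\lambda^2\Theta_n}\Big)+\eps_n(|\lambda|+|\lambda|^3)e^{-\lambda^2\Theta_n/4}.
\]
Inserting this bound into \eqref{esseen} proves (ii).

For (iii), differentiation in the Bernoulli parameter gives $\E\sL_1=\int_0^1\sd_n=\cB_n+\cO(\eps_n)$. Also
\[
|F'-(\E\Xi)F|=|\E(\chi-F)(\Xi-\E\Xi)|\lesssim|\lambda|\,\varpi\sqrt{\var\sL_t}.
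\]
Divide by $F$, take real parts, integrate in $t$, divide by $\lambda^2$, and let $\lambda\to0$ with $n$ fixed. By Lemma \ref{ident},
\[
\var\sL_t=\int_0^t\sv+\cO\Big(\eps_n+n^{-1}\sup_{t'}\sqrt{\var\sL_{t'}}\Big).
\]
The supremum is finite, so this equation shows that it is $\cO(1)$. Thus $\var L_n=\Theta_n+\cO(\eps_n)$.

\subsection{Removing the truncation}
For $n<n_0$, assertions (ii) and (iii) are trivial, because $\Theta_n$ and $\cB_n$ are bounded and $|L_n-V_n|\lesssim1+\sum_e|Y_e|$.

For $n\ge n_0$, take $Y^\flat$ from Lemma \ref{trunc}. It satisfies \eqref{standing}, with $\Lambda_n^\flat\lesssim\Lambda_n$. It has the same $S$ and $\uS$ as $Y$, hence the same $M$ and $V_n$. The changes in $\varsigma_e$ and $\kappa_e$ alter $\Theta_n$ and $\cB_n$ by $\cO(\Lambda_n)$. Finally, $|L_n-L_n^\flat|\lesssim\sum_e|Y_e-Y_e^\flat|$ and $\Lambda_n\lesssim1$, so
\[
\PP(L_n\ne L_n^\flat)+\E|L_n-L_n^\flat|+\E|L_n-L_n^\flat|^2\lesssim\Lambda_n .
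\]
This transfers (iii) from $L_n^\flat$ to $L_n$. It also transfers (ii): we may assume that $\Lambda_n/\Theta_n$ is small, and then the two Gaussian laws are at Kolmogorov distance $\cO(\Lambda_n/\Theta_n)$. Theorem \ref{main} is proved. \qed

\subsection{Proof of Proposition \ref{opt}}
Here $y_e\lesssim n^{-1/2}$, so \eqref{standing} holds for large $n$, and $\Theta_n\asymp1$. By uniqueness, $m=m_0\mathbf 1$, where $m_0$ does not depend on $n$. We have $M_{ji}=M_0:=(1+(\sqrt\rho+m_0)^2)^{-1}$ if $j=N+i$, and $M_{ji}=0$ otherwise.

The bounds in \eqref{resample} now hold surely, with $n^{-1/2}$ in place of $y'_f$. They give $\sum_f|G^{[f]}_{pq}-G_{pq}|^2\lesssim1/n$. Applying \eqref{es0} to $\xi=G_{pq}-\E G_{pq}$ and then to $\xi^2$, we find $\E\xi^4\lesssim n^{-2}$. With Lemma \ref{mean} and \eqref{cav}, we obtain $\E|c_e-M_{ji}|^3\lesssim n^{-3/2}$. Hence $\sum_e\E c_e^3=nM_0^3+\cO(\sqrt n)$. Since $\Delta_e=2c_eY_e+\cO(1/n)$,
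\[
\sum_e\E\Delta_e^3=\mathsf k+\cO(1/n),\qquad\sum_e\E\Delta_e^4\lesssim1/n,\qquad
\mathsf k:=8M_0^3\,\E X^3\,n^{-1/2}.
\]
Put $x=\int_0^1\sd_n$ and $v=\int_0^1\sv_n$. A third order expansion of $h_e$, with \eqref{kh} and \eqref{duhamel}, gives
\[
\E e^{\ii\lambda\sL_1}=e^{\ii\lambda x-\lambda^2v/2}\big(1-\ii\lambda^3\mathsf k/6\big)+\cO(1/n),\qquad|\lambda|\le1 .
\]

Suppose that a Gaussian law is at Kolmogorov distance $\mathsf d\le n^{-1/2}$ from the law of $\sL_1$. By Theorem \ref{main} and Lemma \ref{ident}, its mean and variance are $x+\cO(n^{-1/2})$ and $v+\cO(n^{-1/2})$. On $[-1,1]$, its characteristic function is therefore
\[
e^{\ii\lambda x-\lambda^2v/2}(1+\alpha_1\lambda+\alpha_2\lambda^2)+\cO(1/n)
\]
for some numbers $\alpha_1,\alpha_2$.

Fix a smooth odd function $\phi$ supported in $[-1,1]$, with $\int\lambda\phi=0$ and $\int\lambda^3\phi\ne0$. Integrate the difference of the two characteristic functions against $\phi(\lambda)e^{-\ii\lambda x+\lambda^2v/2}$. The result is a nonzero constant times $\mathsf k$, plus $\cO(1/n)$. It is also $\cO(\mathsf d)$, because the Fourier transform of this test function has total variation $\cO(1)$. Hence $\mathsf d\gtrsim n^{-1/2}$. \qed

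\section{Proof of Theorem \ref{heavy}}\label{s7}

If $\E|X|^4<\infty$, then \eqref{lind} holds, and tightness and the CLT follow from Theorem \ref{main} and Corollary \ref{cor}. We therefore assume $\E|X|^4=\infty$.

In this section, $(a_e,b_e,c_e)$ are the coordinates of $G(W-\iota_e\mathsf w_e\iota_e^*)_e$, and $\delta_e=|a_e-m_i|+|b_e-m_j|$. Restoring the entry $Y_e$ adds to the log-determinant the quantity
\[
\Delta_e=\log\big(|1+c_eY_e|^2+a_eb_e|Y_e|^2\big).
\]
Put $\xi_e=\log(1+\mu_e|Y_e|^2)$ and $\ell_e=\log(1+|X_e|^2/n)$.

\subsection{Step 1: the resolvent}
Given $\epsilon>0$, choose a bounded centered variable $X^\flat$ with unit variance and $\E|X-X^\flat|^2\le\epsilon$. For large $n$, Lemma \ref{mean} applies at $t=1$ to the corresponding matrix $W^\flat$, with the same $m$ and with constants depending on $\epsilon$. By \eqref{res}, $\E\|G(W)-G(W^\flat)\|_2^2\lesssim\epsilon n$. Therefore $\E\|\diag G(W)-m\|_2^2=o(n)$.

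The event $\{|Y_e|^2\le2K_0/n\}$ has probability at least $1/2$ and is independent of $(a_e,b_e,c_e)$. On this event, these coordinates are within $\cO(n^{-1/2})$ of those of $G(W)_e$. Hence
\begin{equation}\label{weak}
\sum_e\E|c_e|^2\lesssim n,\qquad\sum_e\E\delta_e^2=o(n^2).
\end{equation}

\subsection{Step 2: comparison with an independent sum}
By \eqref{res}, both $e^{\Delta_e}$ and $e^{-\Delta_e}$ are $\cO(1+|Y_e|^2)$. Treating the cases $|Y_e|\le r$ and $|Y_e|>r$ separately, we get
\begin{equation}\label{crude}
|\Delta_e|+\xi_e\lesssim|c_eY_e|+\ell_e .
\end{equation}
Fix $\epsilon>0$. If $m_i,m_j\ge\epsilon$, we claim that
\begin{equation}\label{fine}
|\Delta_e-\xi_e|\le C_\epsilon(\delta_e+|c_e|)\ell_e+\cO(|c_eY_e|).
\end{equation}
For $|Y_e|\le r$, this follows by subtracting the arguments of the two logarithms. For $|Y_e|>r$, the ratio of these arguments is within $C_\epsilon(\delta_e+|c_e|)$ of $1$, and $\ell_e\gtrsim1$. This gives \eqref{fine} when $C_\epsilon(\delta_e+|c_e|)\le1/2$. Otherwise \eqref{fine} follows from \eqref{crude}, after enlarging $C_\epsilon$.

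By \eqref{mlow} and the assumption on the columns, only $\cO(\epsilon n)$ indices $p$ have $m_p<\epsilon$. Use \eqref{crude} for the entries having such an endpoint, and \eqref{fine} for the others. By independence and \eqref{weak}, letting $n\to\infty$ and then $\epsilon\to0$, we obtain for any sequence $K_n\in(0,\infty]$
\begin{equation}\label{proj}
\sum_e\E\left[(\Delta_e-\xi_e)^2\,;\ |X_e|\le K_n\right]\lesssim1+o(1)\,n^2\,\E\left[\ell_n^2\,;\ |X|\le K_n\right].
\end{equation}

\subsection{Step 3: proof of (ii) and (iii)}
The variable $L_n-\sum_f\xi_f-(\Delta_e-\xi_e)$ does not depend on $X_e$. So \eqref{es0} and \eqref{proj}, with $K_n=\infty$, give
\[
\var\Big(L_n-\sum_e\xi_e\Big)=o(w_n).
\]
We have $\xi_e\lesssim\ell_e$ and $\E\xi_e\lesssim1/n$ for all $e$. By \eqref{nondeg}, whose proof uses only second moments, $\gtrsim n^2$ entries satisfy $ns_e\mu_e\gtrsim1$. Call these entries \emph{good}; they satisfy $\xi_e\asymp\ell_e$. It follows that $\var\sum_e\xi_e\asymp w_n$ for large $n$, which proves (ii).

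Each $\xi_e$ carries a fraction $\cO(n^{-2})$ of the total variance. By the Lindeberg--Feller theorem \cite[XV.6]{Fel}, the standardized sum is asymptotically standard normal if and only if it satisfies Lindeberg's condition. By the two-sided comparison with $\ell_e$ on good entries, and the upper bound on the others, this condition is equivalent to \eqref{lind}. This proves (iii).

\subsection{Step 4: proof of (i)}
Let
\[
w_n^\circ=n^2\,\E[\ell_n^2\,;\,|X|\le\sqrt n]\asymp\E[|X|^4\,;\,|X|\le\sqrt n],
\]
which tends to infinity. Condition on the $\sigma$-field $\mathcal F$ generated by the positions and the values of the $X_e$ with $|X_e|>\sqrt n$. The other entries remain independent. Apply \eqref{es0} conditionally, and use \eqref{proj} with $K_n=\sqrt n$. This shows that $L_n-\sum_e\xi_e$ is the sum of an $\mathcal F$-measurable variable and a term that is $o(\sqrt{w_n^\circ})$ in $L^2$.

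The expected number of entries with $|X_e|>\sqrt n$ is at most $N$. So, with probability tending to one, the conditional variance of $\sum_e\xi_e$ is $\gtrsim w_n^\circ$. The summands that remain random are bounded. By the classical Berry--Esseen theorem, $\sum_e\xi_e$ is then conditionally asymptotically Gaussian, on a scale $\gtrsim\sqrt{w_n^\circ}$. Consequently $\sup_x\PP(|L_n-x|\le h)\to0$ for every fixed $h$, and no centering makes $L_n$ tight. \qed

\appendix
\section{Proofs for Section \ref{s3}}\label{appA}

\subsection{Proof of Lemma \ref{stab} and Proposition \ref{first}}
We use the familiar positivity argument for Dyson equations, with weights shifted so that no lower bound on $m$ is required.

The row sums of $S$ are at most $K_0^2$. Put
\[
\alpha_0=\frac1{2g_0K_0^2},\qquad\theta=\frac{K_0^2g_0+1/(2g_0)}{K_0^2g_0+1/g_0}.
\]
Then $S(x+\alpha_0\mathbf 1)\le\theta(Sx+g_0^{-1}\mathbf 1)$ for every $x\in[0,g_0]^d$. Let $\Gamma_x=G_x\circ\bar G_x$. The diagonal of the last inequality in \eqref{ward} reads $\Gamma_x(Sx+g_0^{-1}\mathbf 1)\le\diag G_x$. Hence
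\[
t\,\Gamma_xS(x+\alpha_0\mathbf 1)\le\theta(x+\alpha_0\mathbf 1),\qquad
\Gamma S(m+\alpha_0\mathbf 1)\le\theta(m+\alpha_0\mathbf 1).
\]
Let $\omega_p=\sqrt{(m_p+\alpha_0)(x_p+\alpha_0)}$, which is $\asymp1$. Two applications of Cauchy--Schwarz give $QS\omega\le\theta\omega$. So $(QS)^k$ has $\ell^\infty$ norm $\cO(\theta^k)$. The same holds for its transpose $(SQ)^k=S(QS)^{k-1}Q$, since the row sums of $Q$ are at most $g_0^2$. The Schur test gives the $\ell^2$ bounds.

The map $x\mapsto\diag G_x$ sends $[0,g_0]^d$ continuously into itself, so \eqref{fund} has a solution by Brouwer's theorem. If $m$ and $x$ are two solutions, \eqref{res} gives $|x-m|\le QS|x-m|$ entrywise, with $t=1$. Hence $x=m$.

The bounds on the spectral radii follow from the case $Q=\Gamma$ and entrywise domination. For $t\in[0,1]$, $\det(I-t\uS\,\uG)$ is nonzero, and it is real because both factors are Hermitian. It is therefore positive. The same argument applies to $S\Gamma$. \qed

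\subsection{Proof of Lemma \ref{trunc}}
Drop the index $e$, and let $q=r^{-2}\E[|Y|^2;|Y|>r]$. This is at most $1$ for $n\ge n_0$. If $q=0$, take $Y^\flat=Y$. Otherwise, let $\mathcal E$ be the union of $\{|Y|>r\}$ and of an independent event of probability $q$. Then
\[
q\le\PP(\mathcal E)\le2q,\qquad\E[|Y|^2\mid\mathcal E]\le2r^2 .
\]
View $Y$ as a vector of $\mathbb R^2$. Conditionally on $\mathcal E$, let $\nu$ be its mean, and let its covariance matrix have eigenvalues $\lambda_1,\lambda_2$ and orthonormal eigenvectors $f_1,f_2$. Set $Y^\flat=Y$ outside $\mathcal E$. On $\mathcal E$, set
\[
Y^\flat=\nu\pm\sqrt{\lambda_1}\,f_1\pm\sqrt{\lambda_2}\,f_2,
\]
with independent uniform signs. The mean and the covariance of $Y$ are preserved, and $|Y^\flat|^2\le2(|\nu|^2+\lambda_1+\lambda_2)\le4r^2$ on $\mathcal E$. The last assertion follows from
\[
q\lesssim\E[|Y|^4;|Y|>r]\lesssim\E\min(|Y|^4,|Y|^6).\qquad\qed
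\]

\section{Additional proof for Section \ref{s5}}\label{appB}

We prove Lemma \ref{conc}. Recall that $|\lambda|\lesssim\sqrt n$, so $\varpi\lesssim1$.

\subsection{Derivatives of $k_e$}
Let $\partial_c$ denote differentiation with respect to either the real or the imaginary part of $c$. The bounds below hold on $\mathcal G$, and also with $(a,i)$ and $(b,j)$ exchanged. From \eqref{det},
\begin{gather*}
\partial_c\Delta=\cO(y),\qquad\partial_a\Delta=\cO(y^2),\\
\E_e\partial_c\Delta=\cO(\gamma/n),\qquad\E_e\partial_a\Delta=s(b-m_j)+\cO(\gamma n^{-3/2}),\\
\partial_c\partial_c\Delta,\ \partial_a\partial_b\Delta=\cO(y^2),\qquad\partial_a\partial_c\Delta=\cO(y^3),\qquad\partial_a^2\Delta=\cO(y^4).
\end{gather*}
Write $\partial h=\ii\lambda\E_e\partial\Delta+\ii\lambda\E_e[(e^{\ii\lambda\Delta}-1)\partial\Delta]$, and use $|\Delta|\lesssim|c|y+y^2$. This gives
\[
\partial_ch=\cO(\varpi\gamma),\qquad\partial_ah=\ii\lambda s(b-m_j)+\cO(\varpi\gamma n^{-1/2}).
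\]
Direct differentiation shows that $\partial_c\partial_ch$ and $\partial_a\partial_bh$ are $\cO(\varpi)$, that $\partial_a\partial_ch=\cO(\varpi n^{-1/2})$, and that $\partial_a^2h=\cO(\varpi/n)$. Products of two first derivatives obey the corresponding bounds. So the same second derivative bounds hold for $k=h/(1+th)$. Using \eqref{hb}, we also have
\begin{equation}\label{dk}
\partial_ck=\cO(\varpi\gamma),\qquad\partial_ak=\ii\lambda s(b-m_j)+\cO(\varpi\gamma^2).
\end{equation}
Write the differential of $k_e$ at $g^e$ as $E\mapsto\tr(K^eE)$. The diagonal entries of the $2\times2$ matrix $K^e$ are $\partial_ak$ and $\partial_bk$, and $|K^e|_o\lesssim\varpi\gamma_e$. By Taylor's formula, if $g^e+E\in\mathcal G$, then
\begin{equation}\label{taylor}
|k_e(g^e+E)-k_e(g^e)-\tr(K^eE)|\lesssim\varpi\big(|E|_o^2+|E_{11}E_{22}|+|E|^2/n\big).
\end{equation}

\subsection{The effect of resampling one entry}
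Put $q_e=\gamma_e^2+y_e^2$ and $\pi_p=\sum_{e\ni p}q_e$. By \eqref{cav}, $\pi_p\lesssim1+\sum_{e\ni p}y_e^2$, so $\E\pi_p^2\lesssim1$.

Resample the entry $f=(k,l)$, work on $\{y_f\le y'_f\}$, and let $H=G^{[f]}-G$. The term $k_f(g^f)$ of $\Xi$ does not change. For $e\ne f$, let $E$ be the change in $g^e$. By \eqref{res} and \eqref{rank2},
\begin{equation}\label{chain}
E=P_eH_e\big(I+z_e(g^e+E)\big)=P_eH_e\tilde P_e+P_eH_ez_eE,
\end{equation}
where $P_e=I+g^ez_e$ and $\tilde P_e=I+z_eg^e$. The factors on either side of $H_e$ in the first expression are bounded, with off-diagonal entries $\cO(y_e)$. Hence
\[
|E|_o\lesssim|H_e|_o+y_e|H_e|,\qquad|E_{11}|\lesssim|H_{ii}|+y_e|H_e|_o+y_e^2|H_e|,
\]
and similarly for $E_{22}$.

The last term of \eqref{chain} has norm $\cO(y_e|H_e|^2)$. Since $z_e$ is off-diagonal up to $\cO(1/n)$, the diagonal entries of that term are $\cO(y_e|H_e||H_e|_o+y_e^2|H_e|^2)$. Put $U^e=\tilde P_eK^eP_e$. By \eqref{dk} and \eqref{taylor}, the change in $k_e(g^e)$ is
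\[
\tr(U^eH_e)+\cO\Big(\varpi\big(|H_e|_o^2+|H_{ii}H_{jj}|+q_e|H_e|^2\big)\Big).
\]
Summing over $e\ne f$, with $U=\sum_e\iota_eU^e\iota_e^*$, we obtain
\begin{equation}\label{three}
\Xi^{[f]}-\Xi=\tr(UH)-\tr(U^fH_f)+\cO(\varpi\,\mathcal R_f),
\end{equation}
where
\[
\mathcal R_f=\|H\|_2^2+\Big(\sum_p|H_{pp}|\Big)^2+\sum_p\pi_p|H_{pp}|^2 .
\]

\subsection{Conclusion}
We estimate the contribution of each term of \eqref{three} to the right-hand side of \eqref{es}.

\emph{First term.} The diagonal entries of $P_e$ and $\tilde P_e$ are $1+\cO(\gamma_ey_e)$. By \eqref{dk} and \eqref{cav},
\[
|U^e|_o\lesssim\varpi q_e^{1/2},\qquad U^e_{11}=\ii\lambda s_eu_j+\cO(\varpi q_e),\qquad U^e_{22}=\ii\lambda s_eu_i+\cO(\varpi q_e).
\]
Thus $U_{pp}=\ii\lambda(Su)_p+\cO(\varpi\pi_p)$. By \eqref{sums},
\[
\E\|U\|_2^2\lesssim\lambda^2/n+n\varpi^2\lesssim n\varpi^2 .
\]
The matrix $U$ depends only on the original variables, so by \eqref{lin} the first term contributes $\cO(\varpi^2)$.

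\emph{Second term.} We have $|\tr(U^fH_f)|\lesssim\varpi(\delta_f+q_f^{1/2})y'_f$. By \eqref{sums} and the independence of $y'_f$, this term also contributes $\cO(\varpi^2)$.

\emph{Third term.} By \eqref{resample}, $\|H\|_2\lesssim y'_f$ and $|H_{pp}|\lesssim y'_f(|G_{pk}|^2+|G_{pl}|^2)$. Hence
\[
\mathcal R_f\lesssim y_f'^2(1+\pi'_k+\pi'_l),\qquad\pi'_k:=\sum_p\pi_p|G_{pk}|^2 .
\]
The Schur test gives $\sum_k\pi_k'^2\lesssim\sum_p\pi_p^2$. Since $\E y_f'^4\lesssim n^{-2}$,
\[
\sum_f\E\left[\mathcal R_f^2\,;\,y_f\le y'_f\right]\lesssim n^{-2}\Big(n^2+n\sum_p\E\pi_p^2\Big)\lesssim1 .
\]
Therefore $\var\Xi\lesssim\varpi^2$. \qed

\end{document}
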